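\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Wp}{W_{\|}}
\newcommand{\Wz}{W_{\perp}}
\newcommand{\Op}{\Omega_{\|}}
\newcommand{\Oz}{\Omega_{\perp}}

\begin{document}

\title{Exact Dimensional Crossover of Weak Localization in a Tilted Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the lattice cooperon problem of weakly coupled planes for a magnetic field of arbitrary direction. The weak localization corrections to the in-plane and out-of-plane conductivity are obtained as series of positive terms with an explicit geometric error bound. For a parallel field they reduce to single integrals over a Mathieu exponent. Both corrections decrease with either field component, and the out-of-plane correction has a tail proportional to $\ln B/B^2$. Going beyond the diffusion approximation, we show that the in-plane conductivity does not reach the plateau predicted for a strong parallel field. It has a maximum at $\omega_c\tau=\eta^{1/4}\ll1$, where $\eta$ is the ratio of the interplane hopping rate to the elastic scattering rate. To leading order in $\eta$ this field is independent of temperature. For coupled chains the residual weak localization depends on whether the field lies in a principal lattice plane.
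\end{abstract}

\maketitle

\section{Introduction}

A metal built from weakly coupled planes or chains can look three-dimensional in one experiment and lower dimensional in another. Weak localization (WL) is a sensitive probe of this difference, because temperature and magnetic field set the size of the interfering paths \cite{Lee}. When these paths cover many planes, the lattice enters only through the anisotropy of the diffusion constant. When they cover a few, the spacing $a$ of the planes matters.

Mauz, Rosch and W\"olfle (MRW) \cite{MRW} studied this crossover for a field perpendicular or parallel to the planes. Their main conclusion is that a parallel field leaves a finite part of WL intact, so that the in-plane conductivity saturates. They described the approach to this plateau by joining two limiting forms of the cooperon spectrum at an adjustable cutoff.

In this paper we solve the same model without further approximation, for every direction of the field and for both directions of the current. The solution changes the parallel-field predictions in weak as well as in strong fields. We then include the leading correction to the diffusion approximation. It turns the plateau into a maximum at a field where this approximation had been regarded as safe.

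We begin with planes in a tilted field and then specialize to a parallel field. A shorter section deals with chains. Finally we calculate the leading deviation from three-dimensional scaling and discuss what can be measured.

\section{Weak Localization on a Lattice of Planes}

We consider the band $\epsilon=(p_x^2+p_y^2)/2m-2t_\perp\cos ap_z$ with independent white-noise disorder in each plane and no spin-dependent scattering ($\hbar=c=1$). The elastic time is $\tau$, the mean free path is $l=v_F\tau$, and the in-plane diffusion constant is $D=v_Fl/2$. Electrons hop to a given neighboring plane at the rate $\Gamma=D_\perp/a^2=2t_\perp^2\tau$, and we assume $\eta=\Gamma\tau\ll1$. The dephasing rate is $\gamma=1/\tau_\varphi$.

For $\mathbf B=(0,B_\|,B_\perp)$ we take $\mathbf A=(0,B_\perp x,-B_\|x)$. The cooperon momenta $q_y$ and $\theta=aq_z$ are then conserved, and the inverse cooperon is
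\begin{equation}\label{L}
L=-D\partial_x^2+D(q_y-2eB_\perp x)^2+M-2\Gamma\cos(\theta+kx),
\qquad M=\gamma+2\Gamma,\quad k=2eB_\|a .
\end{equation}
To first order in $\lambda=(2\pi E_F\tau)^{-1}$, the relative corrections for a current in the planes and perpendicular to them are \cite{Dorin,MRW}
\begin{equation}\label{W}
\frac{\Delta\sigma_\alpha}{\sigma_{0,\alpha}}=-\lambda W_\alpha,\qquad
\Wp=4\pi D\tr L^{-1},\qquad
\Wz=4\pi D\tr\left[\cos(\theta+kx)L^{-1}\right].
\end{equation}
Here $\tr O=\int\frac{dq_y}{2\pi}\int_0^{2\pi}\frac{d\theta}{2\pi}\langle x|O|x\rangle$ is the trace per plane and unit area. It does not depend on $x$, since a shift of $x$ can be absorbed in $q_y$ and $\theta$.

The field enters through the rates
\begin{equation}
\Oz=4eDB_\perp,\qquad E=Dk^2,\qquad \Op=2\sqrt{\Gamma E}.
\end{equation}
The field variables of Ref.~\cite{MRW} are $w_\perp=\Oz\tau$ and $w_\|=\Op\tau$. In an anisotropic continuum only the scaled field $\Omega=(\Oz^2+\Op^2)^{1/2}$ would appear. We define the scaled tilt angle by $\sin\vartheta=\Op/\Omega$. Equation (\ref{L}) requires $M,\Oz,E\ll1/\tau$. Note that $E\tau=2(\omega_c\tau)^2$, where $\omega_c=eB_\|av_F$ is the frequency of the open orbits.

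Let $K_\alpha(t)$ be given by (\ref{W}) with $e^{-tL}$ in place of $L^{-1}$. Only $\Wp$ needs a short-time cutoff, which we fix by
\begin{equation}\label{time}
\Wp=\int_0^\infty dt\left[K_\|(t)-\frac{e^{-t/\tau}}{t}\right],\qquad
\Wz=\int_0^\infty dt\,K_\perp(t).
\end{equation}
Within the diffusion approximation another cutoff only adds a constant. Below, ``exact'' always refers to the model (\ref{L})--(\ref{time}).

Lattice cooperon equations go back to Nakhmedov {\it et al.} \cite{Nakhmedov}. Superlattices were studied by Szott {\it et al.} \cite{Szott}, and the case $B_\|=0$ was solved by Dorin \cite{Dorin}. For $B_\perp=0$ one meets Mathieu's equation \cite{Nakhmedov,MRW}, as in the theory of layered superconductors \cite{Klemm}. Dupuis and Montambaux \cite{Dupuis} worked with the integral kernel of the cooperon. They showed that a very strong parallel field confines the electrons and causes a positive magnetoresistance. Later, Abrikosov \cite{Abrikosov} discussed the two- and three-dimensional regimes of a layered metal. Raichev and Vasilopoulos \cite{Raichev} solved the problem of two planes in a perpendicular or a parallel field, and again found saturation in the latter. Kennett and McKenzie \cite{Kennett} treated the out-of-plane conductivity in a tilted field to order $t_\perp^2$. Their correction requires correlated disorder in adjacent planes and is absent here. We know of no previous solution of (\ref{L}) in a tilted field, and no previous determination of the conductivity maximum.

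\section{Quasi Two-Dimensional Systems}

\subsection{Tilted Field}

We avoid the spectrum of $L$ and work with closed diffusion paths \cite{Chakravarty}. The Feynman--Kac formula gives
\[
\langle0|e^{-tL}|0\rangle=\frac{e^{-Mt}}{\sqrt{4\pi Dt}}
\left\langle\exp\int_0^tds\left[2\Gamma\cos(\theta+kX)-D(q_y-2eB_\perp X)^2\right]\right\rangle .
\]
The average is over Brownian paths $X(s)$ with diffusion constant $D$ and $X(0)=X(t)=0$. Let $\bar X$ be the time average of a path, and define
\[
S=\int_0^t(X-\bar X)^2ds,\qquad R=\left|\int_0^te^{ikX}ds\right| .
\]
The $q_y$ integral is Gaussian, and the $\theta$ integral gives a modified Bessel function. Moreover $K_\perp=(2t)^{-1}\partial_\Gamma K_\|$ at fixed $M$ and $k$. Hence
\begin{equation}\label{path}
K_\|=\frac{e^{-Mt}}{t}\left\langle e^{-\Oz^2S/4D}I_0(2\Gamma R)\right\rangle,\qquad
K_\perp=\frac{e^{-Mt}}{t}\left\langle e^{-\Oz^2S/4D}\,\frac Rt\,I_1(2\Gamma R)\right\rangle .
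\end{equation}

Write $X-\bar X=\sum_{m\ne0}X_me^{i\omega_ms}$ with $\omega_m=2\pi m/t$. The $X_m$ with $m>0$ are independent complex Gaussian variables with $\langle|X_m|^2\rangle=2D/(t\omega_m^2)$. Since $S=t\sum_{m\neq0}|X_m|^2$, we have $\langle S\rangle=Dt^2/6$. The weight $e^{-\Oz^2S/4D}$ replaces $\omega_m^2$ by $\omega_m^2+\Oz^2$, and its normalization is
\begin{equation}\label{h}
\left\langle e^{-\Oz^2S/4D}\right\rangle=\prod_{m>0}\frac{\omega_m^2}{\omega_m^2+\Oz^2}=t\,h_{\Oz}(t),\qquad
h_\Omega(t)=\frac{\Omega}{2\sinh(\Omega t/2)} .
\end{equation}

\subsubsection{Current in the planes}

We expand $I_0$ in powers of $R^2$. The power $R^{2N}$ is an integral of $\exp[ik\sum_j\sigma_jX(s_j)]$ over $2N$ hopping times $s_j$, where $N$ of the signs $\sigma_j$ are positive and $N$ are negative. This is the familiar mapping of a cosine potential to a neutral gas of charges \cite{Edwards}. The normalized Gaussian average of the exponential is
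\begin{equation}\label{gas}
\exp\Bigg[-\frac{2E}{t}\sum_{m>0}\frac{\big|\sum_j\sigma_je^{i\omega_ms_j}\big|^2}{\omega_m^2+\Oz^2}\Bigg]
=\exp\Big[E\sum_{i<j}\sigma_i\sigma_j\,u(|s_i-s_j|)\Big].
\end{equation}
We have used $\sum_j\sigma_j=0$ and introduced
\begin{equation}\label{u}
u(s)=\frac4t\sum_{m>0}\frac{1-\cos\omega_ms}{\omega_m^2+\Oz^2}
=\frac{2\sinh(\Oz s/2)\sinh[\Oz(t-s)/2]}{\Oz\sinh(\Oz t/2)} .
\end{equation}
Let $c_N(t)$ be the mean of (\ref{gas}) over $s_1,\dots,s_{2N}\in[0,t]$. All terms are positive, so sums and integrals can be interchanged. The result is
\begin{equation}\label{series}
\Wp=\sum_{N\ge0}\Wp^{(N)},\qquad
\Wp^{(N)}=\int_0^\infty dt\,e^{-Mt}h_{\Oz}(t)\,\frac{(\Gamma t)^{2N}}{N!^2}\,c_N(t)\quad(N\ge1).
\end{equation}
The term $N=0$ is the correction of a single plane \cite{HLN} with dephasing rate $M$,
\begin{equation}\label{W0}
\Wp^{(0)}=-\ln(\Oz\tau)-\psi\Big(\frac12+\frac M{\Oz}\Big),
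\end{equation}
where $\psi$ is the digamma function. For $\Oz\to0$ it becomes $-\ln(M\tau)$, the plateau of MRW.

To bound the remainder, let $G$ be the inverse of $L$ without its cosine term, and put $A=2\Gamma G^{1/2}\cos(\theta+kx)G^{1/2}$. Then $L^{-1}=G^{1/2}(1-A)^{-1}G^{1/2}$. Odd powers of $A$ drop out of the $\theta$ integral. Comparing powers of $\Gamma$ at fixed $M$ we find
\begin{equation}\label{moments}
\Wp^{(N)}=4\pi D\tr\big[G^{1/2}A^{2N}G^{1/2}\big].
\end{equation}
Let $G_x=(M-D\partial_x^2)^{-1}$. Because $G^{-1}\ge G_x^{-1}$, we have $\|G_x^{-1/2}G^{1/2}\|\le1$, and therefore
\[
\|A\|^2\le4\Gamma^2\big\|G_x^{1/2}e^{ikx}G_x^{1/2}\big\|^2
=\sup_p\frac{4\Gamma^2}{(M+Dp^2)[M+D(p+k)^2]} .
\]
The denominator equals $ME+[M+Dp(p+k)]^2$, and $Dp(p+k)\ge-E/4$. Thus, for every $B_\perp$,
\begin{equation}\label{rho}
\|A\|^2\le\rho(M,E)=\begin{cases}4\Gamma^2/(M+E/4)^2,&E\le4M,\\[2pt]4\Gamma^2/(ME),&E\ge4M.\end{cases}
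\end{equation}
This number is below one unless $\gamma=B_\|=0$, a case covered by Dorin's solution. From $A^{2N+2}\le\rho A^{2N}$ we obtain for all $N\ge1$
\begin{equation}\label{bound}
\Wp^{(N)}\le\Wp-\sum_{n<N}\Wp^{(n)}\le\frac{\Wp^{(N)}}{1-\rho},\qquad
\Wp^{(N)}\le\rho^{N-1}\Wp^{(1)} .
\end{equation}
Equations (\ref{series}) and (\ref{bound}) give the whole crossover to any required accuracy.

They also exclude any oscillation with the field. The first form in (\ref{gas}) decreases with $E$, and the weight in (\ref{path}) decreases with $\Oz$. Hence $\Wp$ is strictly decreasing in $|B_\||$ and in $|B_\perp|$ separately.

Next we rotate the field at fixed $\Omega$. Then $\Oz^2=\Omega^2-4D\Gamma k^2$, and the quantity averaged in $K_\|$ is
\[
e^{-\Omega^2S/4D}\,e^{\Gamma k^2S}I_0(2\Gamma R).
\]
For a given path, $R$ vanishes only at isolated values of $k$. Elsewhere let $\phi$ be the phase of $\int e^{ikX}ds$. The function $f=\sin(kX-\phi)$ has zero time average, so $\partial_kR=-\int(X-\bar X)f\,ds$. For the same reason
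\[
\int f^2ds\le\int\left[f-\sin(k\bar X-\phi)\right]^2ds\le k^2S .
\]
Schwarz's inequality now gives $|\partial_kR|\le kS$ for $k>0$, whence
\[
\partial_k\left[\Gamma k^2S+\ln I_0(2\Gamma R)\right]\ge2\Gamma kS\left[1-\frac{I_1(2\Gamma R)}{I_0(2\Gamma R)}\right]>0 .
\]
So {\em at fixed scaled field, $\Wp$ grows strictly as the field turns towards the planes}. Rescaling the perpendicular-field curve with the anisotropy overestimates the in-plane magnetoconductivity at every tilt, field and temperature.

\subsubsection{Current perpendicular to the planes}

The expansion of $I_1$ in (\ref{path}) involves the same coefficients $c_N$. Also, (\ref{W}) can be written as $\Wz=(2\pi D/\Gamma)\tr[A(1-A)^{-1}]$. Therefore
\begin{equation}\label{seriesz}
\Wz=\sum_{N\ge1}\Wz^{(N)},\qquad
\Wz^{(N)}=\int_0^\infty dt\,e^{-Mt}h_{\Oz}(t)\frac{(\Gamma t)^{2N-1}}{N!\,(N-1)!}\,c_N(t)
=\frac{2\pi D}{\Gamma}\tr A^{2N}.
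\end{equation}
The bounds (\ref{bound}) and the monotonicity in each field component hold for $\Wz$ by the same arguments. The first terms of the two series are
\begin{equation}\label{first}
\Wz^{(1)}=\Gamma\int_0^\infty dt\,e^{-Mt}h_{\Oz}(t)\int_0^tds\,e^{-Eu(s)},\qquad
\Wp^{(1)}=-\Gamma\,\partial_M\Wz^{(1)} .
\end{equation}
For $\Oz=0$, $u$ reduces to $u_0=s(t-s)/t$, and the substitution $s=ty$ gives
\begin{equation}\label{firstpar}
\begin{split}
\Wz^{(1)}&=\int_0^1\frac{\Gamma\,dy}{M+Ey(1-y)}
=\frac{4\Gamma}{\sqrt{E(E+4M)}}\operatorname{artanh}\sqrt{\frac{E}{E+4M}},\\
\Wp^{(1)}&=\frac{2\Gamma}{E+4M}\Big(\frac\Gamma M+\Wz^{(1)}\Big).
\end{split}
\end{equation}

\subsubsection{Weak and strong fields}

For $B\to0$ at $\gamma>0$ we insert $R=t-k^2S/2+O(k^4)$ in (\ref{path}) and use $[zI_1(z)]'=zI_0(z)$. To order $B^2$,
\[
K_\|=\frac{e^{-Mt}}t\Big[I_0-\frac{t^2}{24}(\Oz^2I_0+\Op^2I_1)\Big],\qquad
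K_\perp=\frac{e^{-Mt}}t\Big[I_1-\frac{t^2}{24}(\Oz^2I_1+\Op^2I_0)\Big],
\]
with argument $2\Gamma t$ throughout. The integrals of $te^{-Mt}I_0$ and $te^{-Mt}I_1$ are $M/\Delta^3$ and $2\Gamma/\Delta^3$, where $\Delta^2=\gamma(\gamma+4\Gamma)$.

For $E\gg M+\Oz$ we have $\rho\le2\Gamma/E$, so it suffices to evaluate (\ref{first}). Choose units with $M+\Oz=1$, and put $F(t)=te^{-Mt}h_{\Oz}(t)$ and $Z(t)=\int_0^{t/2}e^{-Eu}ds$. Then
\[
\Wp^{(1)}=2\Gamma^2\int_0^\infty FZ\,dt,\qquad
\Wz^{(1)}=2\Gamma\int_0^\infty\frac{F-e^{-t}}{t}Z\,dt+2\Gamma\int_0^\infty\frac{e^{-t}}{t}Z\,dt .
\]
Equation (\ref{u}) reads $1/u=\chi(s)+\chi(t-s)$ with $\chi(s)=(\Oz/2)\coth(\Oz s/2)$, and $0\le\chi(s)-1/s\le\min(1/2,s/12)$. For $s\le t/2$ this implies
\[
u\ge\tfrac13\min(s,1),\qquad 0\le u_0-u\le s^2t/12 .
\]
Consequently $EZ\le3+t$, and $EZ\to1$ as $E\to\infty$. Both $F$ and $|F-e^{-t}|/t$ are bounded by a constant times $e^{-t/4}$. The first two integrals therefore follow by dominated convergence from
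\[
\int_0^\infty F\,dt=\frac1{\Oz}\psi'\Big(\frac12+\frac M{\Oz}\Big),\qquad
\int_0^\infty\frac{F-e^{-t}}t\,dt=-\ln\Oz-\psi\Big(\frac12+\frac M{\Oz}\Big).
\]
In the third integral, replacing $u$ by $u_0$ changes $Z$ by $O[(t+t^4)/E^2]$. By (\ref{firstpar}) with $M=1$, that integral is $[\ln E+o(1)]/E$. These estimates are uniform in $\Oz/M$.

Collecting the two limits, we have
\begin{align}
\Wp&\simeq\begin{cases}
\Wp(0)-\dfrac{M\Oz^2+2\Gamma\Op^2}{24\Delta^3},&B\to0,\\[8pt]
\Wp^{(0)}+\dfrac{2\Gamma^2}{E\Oz}\,\psi'\Big(\dfrac12+\dfrac M{\Oz}\Big),&E\gg M+\Oz,
\end{cases}\label{casesp}\\
\Wz&\simeq\begin{cases}
\Wz(0)-\dfrac{2\Gamma\Oz^2+M\Op^2}{24\Delta^3},&B\to0,\\[8pt]
\dfrac{2\Gamma}{E}\Big[\ln\dfrac E{\Oz}-\psi\Big(\dfrac12+\dfrac M{\Oz}\Big)\Big],&E\gg M+\Oz.
\end{cases}\label{casesz}
\end{align}
In a weak field, exchanging the two current directions is equivalent to exchanging $\Oz$ and $\Op$. The coefficients of $\Oz^2$ are the known ones \cite{Dorin,MRW}. For $\Op^2$, MRW give a common coefficient for both currents, which scales as $\tau_\varphi^{5/2}$ when $\Gamma\ll\gamma\ll1/\tau$. The exact powers are $\tau_\varphi^3$ for a current in the planes and $\tau_\varphi^2$ for a current across them.

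\subsection{Parallel Field}

For $B_\perp=0$ the series can be summed. At given $q_y$ we need the Green's function of Mathieu's equation
\begin{equation}\label{mathieu}
-D\Phi''+V\Phi=0,\qquad V=\varepsilon-2\Gamma\cos kx,\qquad\varepsilon=M+Dq_y^2 .
\end{equation}
Since $V\ge0$ and $V\not\equiv0$, there are solutions $\Phi_\pm$ equal to $e^{\pm\kappa x}$ times a periodic function, with $\kappa>0$. The exponent $\kappa(\varepsilon,\Gamma,k)$ is fixed by $\cosh(2\pi\kappa/k)=\Phi(2\pi/k)$, where $\Phi(0)=1$ and $\Phi'(0)=0$. The Green's function at coinciding points is
\[
\mathcal G(x)=\frac{\Phi_+\Phi_-}{D(\Phi_+'\Phi_--\Phi_+\Phi_-')} .
\]
We vary (\ref{mathieu}) for $\Phi_+$, multiply by $\Phi_-$ and integrate over one period:
\[
D\big[\delta\Phi_+'\Phi_--\delta\Phi_+\Phi_-'\big]_0^{2\pi/k}=\int_0^{2\pi/k}\delta V\,\Phi_+\Phi_-\,dx .
\]
Only the part $x\,\delta\kappa\,\Phi_+$ of $\delta\Phi_+$ contributes on the left, because the rest makes the bracket periodic. Thus $\delta\kappa$ is the period average of $\delta V\,\mathcal G$, a standard property of the Floquet exponent \cite{Johnson}. The $\theta$ integral in (\ref{W}) is exactly this average. After subtracting the term (\ref{W0}), we obtain
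\begin{equation}\label{closed}
\Wp=-\ln(M\tau)+2D\int_{-\infty}^\infty dq_y\Big(\frac{\partial\kappa}{\partial\varepsilon}-\frac1{2\sqrt{D\varepsilon}}\Big),\qquad
\Wz=-D\int_{-\infty}^\infty dq_y\,\frac{\partial\kappa}{\partial\Gamma}.
\end{equation}
For $E\gg M$, Eqs.~(\ref{bound}) and (\ref{firstpar}) give
\begin{equation}\label{tails}
\Wp\simeq-\ln(M\tau)+\frac{2\Gamma^2}{ME},\qquad \Wz\simeq\frac{2\Gamma}E\ln\frac EM .
\end{equation}
The plateau is approached as $1/B^2$, and the out-of-plane correction decays as $\ln B/B^2$.

In Ref.~\cite{MRW} the latter decay follows the chosen cutoff function. For the Gaussian used there, the high-field expression is $(\Op/2\Gamma)^{1/2}\exp[-\frac\pi4(\Op/4\Gamma)^2]$. At $\gamma=0$ and $\Op=10\Gamma$ it equals $0.017$. At this point $E=25\Gamma$ and $\rho=0.08$, so one term of our series already gives $0.185<\Wz<0.203$. The missing weight comes from cooperon states that are localized on one plane but have small amplitudes on its neighbors.

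\subsection{Parallel Field beyond the Diffusion Approximation}\label{beyond}

The tail of $\Wp$ in (\ref{tails}) is small, and corrections of order $(\omega_c\tau)^2$ can compete with it even for $\omega_c\tau\ll1$. We therefore return to the integral kernel of the cooperon, as in Ref.~\cite{Dupuis}. We expand for $\eta\to0$ with $\gamma/\Gamma$ bounded, in the range $\Gamma\ll E\lesssim1/\tau$.

In the gauge $\mathbf A=(Bz,0,0)$, an electron moving at an angle $\varphi$ to the $x$ axis sees a Wannier--Stark ladder of planes with spacing $\omega=\omega_c\cos\varphi$. Its amplitude for going from plane $m$ to plane $n$ in a time $s$ is $i^{n-m}e^{i(n+m)\omega s/2}J_{n-m}(\xi)$, with $\xi=(4t_\perp/\omega)\sin(\omega s/2)$. We multiply this by the conjugate amplitude for the reversed direction and average over one free flight. With $\mathbf k=k\hat{\mathbf x}$, the kernel at in-plane momentum $\mathbf q$ is
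\begin{equation}\label{kernel}
P_{nm}=p_{n-m}\Big(\mathbf q-\frac{n+m}2\mathbf k\Big),\qquad
p_j(\mathbf q)=\int_0^\infty\frac{ds}\tau\,e^{-s/\tau-\gamma s}\int_0^{2\pi}\frac{d\varphi}{2\pi}\,e^{-is\mathbf v\cdot\mathbf q}J_j^2(\xi).
\end{equation}
It is real and symmetric. From $|J_j(\xi)|\le(t_\perp s)^{|j|}/|j|!$ we get $|p_j|\le(2\eta)^{|j|}$.

The WL correction is the sum of the backscattering and nonbackscattering diagrams \cite{Dmitriev},
\begin{equation}\label{ball}
\Wp=4\pi D\tau\int\frac{d^2q}{(2\pi)^2}\left[\mathcal V(1-P)^{-1}\right]_{00}.
\end{equation}
The in-plane velocity is conserved during a flight, so each current vertex reduces to $G^Rv_xG^A=i\tau v_x(G^R-G^A)$, as in a single plane. Hence $\mathcal V$ is a sum of products of three kernels (\ref{kernel}), some with extra factors $\cos\varphi$ under the integral. Each kernel decays like $1/ql$, up to a logarithm, so (\ref{ball}) needs no cutoff. For $t_\perp=0$ the matrix $\mathcal V$ is diagonal, with $\mathcal V_0(\mathbf q)=1+O(\gamma\tau+q^2l^2)$. Hopping changes it by $O(\eta)$. No other property of $\mathcal V$ is needed.

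We first treat the diagonal part of $P$. We have $1-J_0^2=\xi^2/2+O(\xi^4)$ and $J_1^2=\xi^2/4+O(\xi^4)$. The flight average of $\xi^2/4$ is
\begin{equation}\label{GB}
\int_0^{2\pi}\frac{d\varphi}{2\pi}\frac{2t_\perp^2\tau^2}{1+\omega_c^2\tau^2\cos^2\varphi}=\Gamma_B\tau,\qquad
\Gamma_B=\frac\Gamma{\sqrt{1+\omega_c^2\tau^2}} .
\end{equation}
The same factor governs the classical out-of-plane conductivity \cite{Schofield}. Hopping thus lowers $p_0$ by $2\Gamma_B\tau+O[\eta^2+\eta\min(q^2l^2,1)]$. Put $g=(1-p_0)^{-1}$. Then $1/g$ is of order $\eta+\min(q^2l^2,1)$. Up to a factor $1+O(\eta)$, uniform in $\mathbf q$, $g$ is the cooperon of an isolated plane with dephasing rate $M_B=\gamma+2\Gamma_B$.

Now write $(1-P)^{-1}=\hat g^{1/2}(1-\mathcal A)^{-1}\hat g^{1/2}$. Here $\hat g$ is diagonal with entries $g_n=g(\mathbf q-n\mathbf k)$. The matrix $\mathcal A$ has zero diagonal and entries $\sqrt{g_ng_m}\,P_{nm}$ otherwise. In each entry at least one of the two momenta is of size $k/2$ or larger. One factor $g$ is therefore $O(1/E\tau)$ and the other is $O(1/\eta)$. Summing over $n-m$ gives $\|\mathcal A\|=O(\sqrt{\Gamma/E})$.

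In particular $|[(1-P)^{-1}]_{n0}|\le2\sqrt{g_ng_0}\le g_n+g_0$. Replacing $\mathcal V$ by $\mathcal V_0$ in (\ref{ball}) then costs $O(\eta|\ln\eta|)$, since the integral of $g$ over $ql\lesssim1$ is logarithmic. We expand what remains in powers of $\mathcal A$.

The term of order zero is $C-\ln(M_B\tau)+O(\eta|\ln\eta|)$, where the number $C$ is independent of the field. The first order vanishes. In second order, hops with $|j|\ge2$ are smaller by a factor $\eta^2$, and the nearest-neighbor hops give
\[
4\pi D\tau\int\frac{d^2q}{(2\pi)^2}\,\mathcal V_0(\mathbf q)\,g(\mathbf q)^2\sum_\pm p_1(\mathbf q\mp\mathbf k/2)^2\,g(\mathbf q\mp\mathbf k).
\]
The factor $g^2$ is peaked at $Dq^2\sim M\ll E$ and has weight $1/M_B\tau$. In this peak $p_1=\eta$, $g(\mathbf q\mp\mathbf k)=1/E\tau$ and $M_B=M$, with relative errors $O(E\tau+q/k+\Gamma/E)$. The region $q>k/2$ adds only $O[(\Gamma/E)^2\ln(E/\Gamma)]$. The second order is therefore $(2\Gamma^2/ME)[1+O(\sqrt{\Gamma/E})]+O(\eta)$. All higher orders are controlled by
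\[
\big|[\mathcal A^3(1-\mathcal A)^{-1}]_{00}\big|\le[\mathcal A^2]_{00}\,\frac{\|\mathcal A\|}{1-\|\mathcal A\|}.
\]
Altogether,
\begin{equation}\label{full}
\Wp=C-\ln\Big[\gamma\tau+\frac{2\eta}{\sqrt{1+\omega_c^2\tau^2}}\Big]
+\frac{2\Gamma^2}{ME}\Big[1+O\big(\sqrt{\Gamma/E}\big)\Big]+O(\eta|\ln\eta|).
\end{equation}

The logarithm grows with the field, because the electron stays longer in its plane. This is the mechanism of Ref.~\cite{Dupuis}. The next term decreases, because excursions to a neighboring plane lose their coherence. The two variations are comparable when $y=(\omega_c\tau)^2/\sqrt\eta$ is of order one. There
\begin{equation}\label{shape}
\Wp=C-\ln(M\tau)+\frac{\Gamma\sqrt\eta}{\gamma+2\Gamma}\Big(y+\frac1y\Big)+O(\eta^{3/4}).
\end{equation}
The bracket is smallest at $y=1$. To leading order in $\eta$, the in-plane conductivity thus has a {\em maximum} at
\begin{equation}\label{Bstar}
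\omega_c\tau=\eta^{1/4},\qquad\text{i.e.}\qquad B^*=\frac{\hbar\,\eta^{1/4}}{e\,a\,l}.
\end{equation}
The dephasing rate has dropped out of $B^*$. At this field $\Wp$ still exceeds the plateau by $2\sqrt\eta\,\Gamma/M$. Positive magnetoresistance sets in at $w_\|=2\sqrt2\,\eta^{3/4}\ll1$, far below the range $w_\|\gg1$ in which Ref.~\cite{MRW} expects it.

\section{Quasi One-Dimensional Systems}

We return to the diffusion approximation and consider chains along $x$ on a square lattice. For a field of any direction,
\begin{equation}
L=-D\partial_x^2+M-\Gamma\sum_{\mu=y,z}(U_\mu+U_\mu^\dagger),\qquad M=\gamma+4\Gamma,\qquad U_\mu=e^{ik_\mu x}T_\mu .
\end{equation}
The lattice shifts $T_\mu$ contain the Peierls phases due to $B_x$, while $|k_y|=2ea|B_z|$ and $|k_z|=2ea|B_y|$. We put $E_\mu=Dk_\mu^2$. The relative correction along the chains is $-\mathcal C/\pi\nu$ with $\mathcal C=\tr L^{-1}$. Both the trace and the density of states $\nu$ are now taken per chain and unit length.

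Let $A_\mu=\Gamma G_x^{1/2}(U_\mu+U_\mu^\dagger)G_x^{1/2}$ and $A=A_y+A_z$. The $T_\mu$ are unitary and commute with $G_x$, so (\ref{rho}) gives
\[
\|A\|\le r=\sqrt{\rho(M,E_y)}+\sqrt{\rho(M,E_z)} .
\]
Here $r<1$ unless $\gamma=B_y=B_z=0$. Only closed lattice walks contribute to the trace, and they have even length. The term of order zero is $\mathcal C_0=(4DM)^{-1/2}$. We also need
\[
\int\frac{dp}{2\pi}\frac1{(M+Dp^2)[M+D(p+k_\mu)^2]}=\frac1{\sqrt{DM}\,(4M+E_\mu)} .
\]
Applying $-\Gamma^2\partial_M$ and summing over $\mu$ gives the second-order term $\mathcal C_1$. As in (\ref{bound}), we find for every $B_x$
\begin{equation}\label{chain}
\mathcal C_1\le\mathcal C-\mathcal C_0\le\frac{\mathcal C_1}{1-r^2},\qquad
\mathcal C_1=\mathcal C_0\,\frac{\Gamma^2}{M}\sum_\mu\frac{12M+E_\mu}{(4M+E_\mu)^2}.
\end{equation}
For a generic direction both $E_\mu$ grow with the field. The residual WL is then $\mathcal C_0$, and it is approached as $1/B^2$.

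If instead $E_z\to\infty$ at fixed $E_y$, only $A_z$ tends to zero. By the resolvent identity, dropping it changes $\mathcal C$ by at most $\mathcal C_0\|A_z\|/(1-r)^2$. What remains is the Mathieu problem (\ref{mathieu}). Hence
\begin{equation}
\mathcal C\to\begin{cases}
\displaystyle\int_0^{2\pi}\frac{d\theta}{2\pi}\,[4D(M-2\Gamma\cos\theta)]^{-1/2},&E_y=0,\\[8pt]
\partial_\varepsilon\kappa(\varepsilon,\Gamma,k_y)\big|_{\varepsilon=M},&E_y>0,\\[4pt]
(4DM)^{-1/2},&E_y\gg M.
\end{cases}
\end{equation}
The first line is the residual term of MRW. It applies only when the field lies in a principal lattice plane containing the chains. At $\gamma=0$ it exceeds the generic value by the factor $\int\frac{d\theta}{2\pi}(1-\frac12\cos\theta)^{-1/2}\approx1.055$. Rotating a strong field through such a plane produces a conductivity dip of angular width $\sqrt{M/E_z}$, whose shape is the second line.

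\section{Universality and Experiments}

For planes with $\gamma,\Omega\ll\Gamma$, the changes $\delta W_\alpha=W_\alpha(\mathbf B)-W_\alpha(0)$ must take the universal three-dimensional form. Equation (\ref{path}) also gives the first deviation from it at any angle.

The relevant times satisfy $\Gamma t\gg1$ and $Et\ll1$, while times $t\lesssim1/\Gamma$ contribute only $O(\Omega^2/\Gamma^2)$. We can therefore put $2\Gamma(t-R)=\Op^2S/4D\equiv d$. The large-argument forms of the Bessel functions give
\[
e^{-2\Gamma t}I_0(2\Gamma R)\simeq\frac{e^{-d}}{\sqrt{4\pi\Gamma t}},\qquad
I_0(2\Gamma R)-\frac RtI_1(2\Gamma R)\simeq\frac{1+2d}{4\Gamma t}\,I_0(2\Gamma R).
\]
The path average is now (\ref{h}) with $\Omega$ in place of $\Oz$. The factor $2d$ is generated by $-\sin^2\vartheta\,\Omega\partial_\Omega$. With $Y_s=\int_0^\infty dt\,t^{s-1}e^{-\gamma t}[h_\Omega(t)-1/t]$, we obtain
\begin{equation}
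\delta\Wp\simeq\frac{Y_{1/2}}{\sqrt{4\pi\Gamma}},\qquad
\delta\Wp-\delta\Wz\simeq\frac{(1-\sin^2\vartheta\,\Omega\partial_\Omega)\,Y_{-1/2}}{4\Gamma\sqrt{4\pi\Gamma}} .
\end{equation}
At $\gamma=0$ these integrals are Hurwitz zeta functions: $Y_{1/2}=\sqrt{\pi\Omega}\,\zeta(\frac12,\frac12)$ and $Y_{-1/2}=-2\sqrt\pi\,\Omega^{3/2}\zeta(-\frac12,\frac12)$. The first reproduces Kawabata's law \cite{Kawabata}, $\delta W\simeq-0.3024\sqrt{\Omega/\Gamma}$. The second gives
\begin{equation}\label{ratio}
\frac{\delta\Wp}{\delta\Wz}\simeq1+b\,\frac\Omega\Gamma\Big(1-\frac32\sin^2\vartheta\Big),\qquad
b=-\frac{\zeta(-\frac12,\frac12)}{2\zeta(\frac12,\frac12)}\approx0.050 .
\end{equation}
MRW proposed this ratio as a measure of $\eta$ and quoted a slope of $+0.025$. The exact slope runs from $+0.050$ in a perpendicular field to $-0.025$ in a parallel one. It changes sign at $\sin^2\vartheta=2/3$.

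Three further measurements suggest themselves. The first compares the two $B^2$ coefficients of the in-plane conductivity. By (\ref{casesp}) the coefficients of $\Oz^2$ and $\Op^2$ have the ratio $1+\gamma/2\Gamma$, so $\Gamma\tau_\varphi$ can be found without passing a current across the planes.

The second is a rotation of a strong field through the parallel direction. By (\ref{casesz}) the out-of-plane resistance has a peak there, of width $\Oz\sim\gamma+2\Gamma$. It has the digamma shape of the peak predicted in Ref.~\cite{Kennett}, but it does not need correlated disorder. Its relative amplitude is proportional to $1/B_\|^2$, whereas that of Ref.~\cite{Kennett} is independent of $B_\|$ for $\omega_c\tau\ll1$.

The third is the position of the maximum (\ref{Bstar}), which yields the hopping integral directly:
\begin{equation}
t_\perp=\sqrt2\,D\,(eaB^*)^2/\hbar .
\end{equation}
For a multilayer with $a=10$~nm, $l=20$~nm and $\eta=10^{-2}$, the leading-order estimate is $B^*\approx1$~T. The Zeeman dependence of the interaction correction is not part of our model and would have to be separated in such an experiment.

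\section{Conclusions}

We have solved the lattice cooperon model of a layered metal for any direction of the magnetic field. The series (\ref{series}) and (\ref{seriesz}) give both conductivities with the error bound (\ref{bound}), and (\ref{closed}) sums them for a parallel field. The solution needs no matching parameter. It shows that the magnetoconductivity of the model is monotonic, fixes the sign of the in-plane deviation from anisotropic scaling, and determines the high-field tails.

The residual WL in a parallel field is confirmed, but it does not form a plateau. The slow loss of interplane coherence is overtaken by the confinement of the electrons already at $\omega_c\tau=\eta^{1/4}$. This last result is asymptotic in $\eta$ and concerns the in-plane current in a parallel field. We have not treated tilted fields or the out-of-plane current beyond the diffusion approximation.

\end{document}
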